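\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{The Quantum Information Manifold in a Single Chart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pf}{\noindent PROOF.\\}
\newcommand{\done}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Streater's theorem that the Gibbs states reached from
a free Hamiltonian by repeated small form perturbations make up a
$(+1)$-convex Banach manifold with a flat, torsion-free $(+1)$-connection. Up
to additive constants, the manifold is the interior of the convex set of forms
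on which the partition function is finite, and one chart covers it.\\
{\bf keywords} Information manifold, quadratic form, Gibbs state, Peierls
inequality, exponential connection.
\end{abstract}

\section{Introduction}

Information geometry treats a family of states as a manifold. For a classical
exponential family the canonical parameters are affine coordinates for Amari's
$(+1)$-connection \cite{Amari}, and H\"older's inequality shows that the
parameters with finite partition function form a convex set. Pistone and Sempi
\cite{Pistone} carried this over to infinite dimensions. Their maximal
exponential model is parametrised by the interior of that set; see also Cena
and Pistone \cite{Cena}.

Streater \cite{RFS} constructed a quantum counterpart in which the potentials
may be unbounded forms. The starting point is a self-adjoint operator
$H_0\geq I$ on a Hilbert space $\mathcal H$, with
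\begin{equation}
\Tr e^{-\beta H_0}<\infty\quad\mbox{for some }\beta\in(0,1).
\label{stable}
\end{equation}
A first patch consists of the Gibbs states of $H_0+X$, where the form $X$ is
small enough relative to $H_0$. Each of these states is the centre of a new
patch, and so on. The main theorem of \cite{RFS} is that the states reached in
finitely many steps form a Banach manifold, that this carries a flat,
torsion-free $(+1)$-connection, and that it is $(+1)$-convex: with the Gibbs
states of two Hamiltonians it contains those of their convex combinations.

The proof in \cite{RFS} follows the construction. It uses a minimax comparison
of eigenvalues to obtain the states, a cyclicity argument for regularised
traces to obtain the charts, and closed-graph lemmas to compare their norms.
The patches are then glued in stages. Convexity comes from an induction on the
number of steps, with a further argument when the trace in (\ref{stable})
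diverges for small $\beta$. The later accounts of Grasselli and Streater
\cite{GS} and Grasselli \cite{Grasselli} keep the construction by stages. In
\cite{Orlicz} the Golden--Thompson inequality shortens the proof that the
perturbed states exist. The only proof of convexity known to us is the
original one.

Here we proceed as in the classical case. Peierls' variational formula defines
the partition function $Z$ on the whole Banach space of relatively bounded
forms, whether or not they belong to operators. It is evident from the formula
that $Z$ is decreasing and convex. We take the interior $\Omega$ of the set
where $Z$ is finite. No step leaves $\Omega$, because $Z$ is decreasing. Every
point of $\Omega$ is reached by equal steps along a straight line, because $Z$
is convex. So the manifold is $\Omega$ modulo constants, and no gluing is
needed.

The ingredients are not new. The variational formula is Peierls'
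\cite{Peierls}, and its use to prove convexity is standard
\cite[\S2.5]{Ruelle}. Convexity of $Z$ is also invoked at the end of the proof
in \cite{RFS}, and in \cite{Orlicz}. The norms, the centred coordinates and
the parallel transport are Streater's. Lammert \cite{Lammert} treats closed
sectorial forms as an open subset of one Banach space, in a study of
analyticity. Jen\v{c}ov\'a \cite{Jencova} uses convex analysis to build a
different quantum manifold, modelled on a completion of the bounded operators.
Our contribution is the identification of Streater's manifold with the Gibbs
states of $\Omega$, and the proof that results.

In \S(2) we describe $\Omega$. In \S(3) we define the mean of a form, and in
\S(4) we write down the chart and the connection. The theorem is stated and
proved in \S(5). The definition in \cite{RFS} can be read so as to include
certain boundary points, at which there is no patch; we prove convexity both
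with and without them. No result of \cite{RFS} is assumed.

\section{Forms and the Partition Function}

\subsection{Coercive Forms}
Let $Q_0=D(H_0^{1/2})$ and $q_0(\psi)=\|H_0^{1/2}\psi\|^2$. A {\em form} will
mean a Hermitian sesquilinear form $X$ on $Q_0$, and we write $X(\psi)$ for
$X(\psi,\psi)$. Inequalities between forms are meant at every $\psi\in Q_0$.
A real number $c$ also denotes the {\em constant} form $c\|\psi\|^2$.
Throughout, $0<\lambda<1$ and $\lambda'=1-\lambda$.

A form $X$ is {\em $q$-bounded} if $|X|\leq aq+b$ for some $a,b\geq0$, and
{\em $q$-small} if this holds with $a<1$. As $q_0\geq1$, the $q_0$-bounded
forms are those for which
\[
\|X\|_0=\sup_{\psi\neq0}|X(\psi)|/q_0(\psi)
\]
is finite. These are the bounded Hermitian forms on the Hilbert space
$(Q_0,q_0)$, so they make up a real Banach space $\T$.

Call $q\in\T$ {\em coercive} if
\begin{equation}
q\geq\varepsilon q_0-c\quad\mbox{for some }\varepsilon>0,\ c\geq0.
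\label{coercive}
\end{equation}
Then $q+c$ lies between two positive multiples of $q_0$, so $q$ is closed and
bounded below. The representation theorem says that a densely defined, closed
Hermitian form which is bounded below is the form of a unique self-adjoint
operator \cite[Theorem VIII.15]{Reed}. We denote this operator by $H_q$; its
form domain is $Q_0$.

By adding a constant we can arrange that a coercive form obeys $q\geq1$. In
that case $(1+c)q\geq q+c\geq\varepsilon q_0$, so
\begin{equation}
mq_0\leq q\leq\|q\|_0\,q_0\quad\mbox{for some }m\in(0,1].
\label{compare}
\end{equation}
Hence the $q$-bounded forms are again the elements of $\T$, and the norm
\[
\|X\|_q=\sup_{\psi\neq0}|X(\psi)|/q(\psi)=\|H_q^{-1/2}XH_q^{-1/2}\|
\]
is equivalent to $\|X\|_0$. Here $H_q^{-1/2}XH_q^{-1/2}$ is the bounded
operator with quadratic form $\psi\mapsto X(H_q^{-1/2}\psi)$.

\subsection{The Domain of the Partition Function}
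For every $q\in\T$, coercive or not, put
\begin{equation}
Z(q)=\sup\sum_j e^{-q(\varphi_j)}\in(0,\infty],
\label{Z}
\end{equation}
the supremum being over all finite families $\{\varphi_j\}\subset Q_0$ that
are orthonormal in $\mathcal H$. We read off three properties:
\begin{gather}
Z(q+c)=e^{-c}Z(q),\qquad Z(p)\leq Z(q)\ \mbox{ if }p\geq q;\label{mono}\\
Z(\lambda p+\lambda'q)\leq Z(p)^{\lambda}Z(q)^{\lambda'};\label{holder}\\
q\geq-\log Z(q)\ \mbox{ if }Z(q)<\infty.\label{lower}
\end{gather}
The second is H\"older's inequality for finite sums, and the third comes from
families with one member.

\begin{lemma}[Peierls]
If $q$ is coercive, then $Z(q)=\Tr e^{-H_q}$, the value $\infty$ being
allowed.
\label{peierls}
\end{lemma}
\pf
For a unit vector $\varphi\in Q_0$, the number $q(\varphi)$ is the mean of the
spectral measure of $H_q$ in $\varphi$. Jensen's inequality gives
$e^{-q(\varphi)}\leq\langle\varphi,e^{-H_q}\varphi\rangle$, and so
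$Z(q)\leq\Tr e^{-H_q}$.

For the converse we may suppose that $Z(q)<\infty$. The spectral subspace of
$H_q$ for $(-\infty,E]$ lies in $Q_0$, and $n$ orthonormal vectors in it give
$ne^{-E}\leq Z(q)$. These subspaces are therefore of finite dimension, and
$H_q$ has an orthonormal basis of eigenvectors. Putting finite parts of this
basis in (\ref{Z}) gives $\Tr e^{-H_q}\leq Z(q)$.\done

A coercive form with $Z(q)<\infty$ thus has a Gibbs state and a critical
inverse temperature,
\[
\rho_q=e^{-H_q}/Z(q),\qquad
\beta_q=\inf\{\beta>0:\Tr e^{-\beta H_q}<\infty\},
\]
and $Z(\beta q)$ is finite for all $\beta>\beta_q$. We write $\rho_0$ and
$\beta_0$ when $q=q_0$. On taking logarithms we see that
\begin{equation}
\rho_p=\rho_q\quad\mbox{if and only if }p-q\mbox{ is a constant.}
\label{gauge}
\end{equation}
The {\em $(+1)$-mixture} $\rho_{\lambda p+\lambda'q}$ exists by
(\ref{holder}), and by (\ref{gauge}) it depends only on $\lambda$ and the
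states $\rho_p,\rho_q$.

When $\beta_q<1$, put
\[
N(q)=\{q+Y:\ |Y|\leq aq+b\mbox{ for some }0\leq a<1-\beta_q,\ b\geq0\}.
\]
The Gibbs states of these forms will be the {\em patch} at $\rho_q$. If
$q\geq1$, then $N(q)$ contains the ball $\{q+Y:\|Y\|_q<1-\beta_q\}$.

\begin{definition}
$\Omega$ is the interior in $\T$ of the set $D=\{q\in\T:Z(q)<\infty\}$.
\end{definition}
By (\ref{mono}) and (\ref{holder}), $D$ is convex and is unchanged by adding
constants. The same is therefore true of its interior $\Omega$.

\begin{lemma}
A form $q\in D$ lies in $\Omega$ if and only if it is coercive and
$\beta_q<1$. In that case $N(q)$ is an open subset of $\Omega$. In particular,
$q_0\in\Omega$.
\label{interior}
\end{lemma}
\pf
If $q\in\Omega$, then $q-\varepsilon q_0$ and $(1-\varepsilon)q$ lie in $D$
for small $\varepsilon>0$. The first fact and (\ref{lower}) show that $q$ is
coercive. The second shows that $\beta_q<1$.

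Conversely, let $q$ be coercive with $\beta_q<1$, and let $|Y|\leq aq+b$ with
$a<1-\beta_q$. Then $q+Y\geq(1-a)q-b$, so by (\ref{mono}),
\[
Z(q+Y)\leq e^{b}Z\bigl((1-a)q\bigr)<\infty.
\]
Thus $N(q)\subseteq D$. By (\ref{coercive}), any $W\in\T$ obeys
$|W|\leq\|W\|_0(q+c)/\varepsilon$, so adding $W$ to $Y$ raises $a$ by at most
$\|W\|_0/\varepsilon$. Hence $N(q)$ is open, and
$q\in N(q)\subseteq\Omega$.\done

\section{Analysis in $\Omega$}

To centre our coordinates we need the mean of a form. Let $q\in\Omega$, with
the constant chosen so that $q\geq1$. Let $\{\varphi_n\}$ be an orthonormal
basis with $H_q\varphi_n=E_n\varphi_n$, and put $w_n=e^{-E_n}/Z(q)$. Since
$\beta_q<1$,
\begin{equation}
\sum_n w_nE_n^s<\infty\quad\mbox{for all }s\geq0.
\label{moments}
\end{equation}
For $X\in\T$ we have $|X(\varphi_n)|\leq\|X\|_qE_n$. Therefore
\begin{equation}
\rho_q.X:=\sum_n w_nX(\varphi_n)
\label{mean}
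\end{equation}
is a continuous linear functional on $\T$, and $\rho_q.c=c$ for constants.

This is the regularised mean $\Tr(\rho_q^\lambda X\rho_q^{\lambda'})$ of
\cite{RFS}, and in particular it does not depend on the basis. To see this,
write $\rho_q^\lambda X\rho_q^{\lambda'}=B_\lambda AB_{\lambda'}$, where
$A=H_q^{-1/2}XH_q^{-1/2}$ and $B_\lambda=H_q^{1/2}\rho_q^\lambda$. H\"older's
inequality for traces \cite[Ch.~2]{Simon} reads
\[
\|B_\lambda AB_{\lambda'}\|_1\leq
\bigl(\Tr B_\lambda^{1/\lambda}\bigr)^{\lambda}\,\|A\|\,
\bigl(\Tr B_{\lambda'}^{1/\lambda'}\bigr)^{\lambda'},
\]
and the right side is finite by (\ref{moments}). The trace, computed in the
basis $\{\varphi_n\}$, is (\ref{mean}).

The next result is not needed for the theorem. We include it because its
Lipschitz estimate is obtained in \cite{RFS} from a Duhamel formula for forms,
which can also be avoided.

\begin{corollary}
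On $\Omega$, the partition function is locally Lipschitz, the Massieu function
$\Psi=\log Z$ is convex and continuous, and the entropy $S(\rho_q)$ is finite
and continuous.
\end{corollary}
\pf
Given $q\in\Omega$, choose $\delta>0$ with $K=Z(q-2\delta q_0)<\infty$. By
(\ref{mono}), $Z\leq K$ within distance $2\delta$ of $q$. Let $p,r$ be within
$\delta$ of $q$, with $d=\|p-r\|_0>0$, and put $u=p+\delta(p-r)/d$. Then
$Z(u)\leq K$ and $p=(\delta r+du)/(\delta+d)$. Both $\Psi$ and $Z$ are convex
by (\ref{holder}), so $Z(p)\leq Z(r)+Kd/\delta$. The same holds with $p$ and
$r$ exchanged.

The function $f_q(t)=\Psi(tq)$ is convex and differentiable for $t>\beta_q$,
and $S(\rho_q)=\Psi(q)-f_q'(1)$. For small $h>0$ and $p$ near $q$, the number
$f_p'(1)$ lies between the two quotients $(f_p(1\pm h)-f_p(1))/(\pm h)$, which
are continuous in $p$. Letting $p\to q$ and then $h\to0$ gives
$f_p'(1)\to f_q'(1)$.\done

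\section{Affine Geometry of the Gibbs States}

Let $\G=\{\rho_q:q\in\Omega\}$. For $p\in\Omega$, the map $P_pX=X-\rho_p.X$ is
a bounded projection of $\T$ onto the closed hyperplane of {\em centred} forms
\[
\widehat\T(p)=\{X\in\T:\rho_p.X=0\}.
\]
Its kernel is the set of constants, so $P_rP_p=P_r$ for all $p,r\in\Omega$. It
follows that $P_r$ maps $\widehat\T(p)$ isomorphically onto $\widehat\T(r)$,
with inverse $P_p$. Define
\[
\chi_p(\rho_q)=P_p(q-p),\qquad q\in\Omega.
\]
This is the formula for Streater's chart at $\rho_p$, now applied to all of
$\G$.

\begin{lemma}
Each $\chi_p$ is a bijection of $\G$ onto an open convex subset of
$\widehat\T(p)$, and takes $(+1)$-mixtures to convex combinations. The image
of $\{\rho_q:q\in V\}$ is open whenever $V\subseteq\Omega$ is open. The
transition maps are the continuous affine maps
\begin{equation}
\chi_r\circ\chi_p^{-1}(Y)=P_rY+P_r(p-r).
\label{transition}
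\end{equation}
\label{chart}
\end{lemma}
\pf
By (\ref{gauge}), $\chi_p$ is well defined and injective. It respects mixtures
because $P_p$ is linear. The image of $\{\rho_q:q\in V\}$ is
$(V+\mathbf R-p)\cap\widehat\T(p)$, which is open in $\widehat\T(p)$, and is
convex when $V=\Omega$. Finally $\chi_p^{-1}(Y)=\rho_{p+Y}$, which gives
(\ref{transition}).\done

So any one of the $\chi_p$ makes $\G$ a Hausdorff Banach manifold, and all of
them give the same structure.

\subsection{The $(+1)$-connection}
In the chart $\chi_p$, define the covariant derivative of vector fields to be
the directional derivative, $\nabla_\xi\eta=d\eta(\xi)$. This is the trivial
connection of a Banach space, which is flat and torsion-free. It is the same
in every chart $\chi_r$, since (\ref{transition}) is affine. Its geodesics are
the straight lines, that is, the curves of $(+1)$-mixtures.

Identify the tangent space at $\rho_p$ with $\widehat\T(p)$ by means of
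$\chi_p$; the curve $t\mapsto\rho_{p+tX}$ then has velocity $X-\rho_p.X$ at
$t=0$. Parallel vectors are constant in a chart. So parallel transport from
$\rho_p$ to $\rho_r$, along any path, is the linear part of
(\ref{transition}):
\begin{equation}
X-\rho_p.X\ \longmapsto\ X-\rho_r.X.
\label{transport}
\end{equation}
This is the rule by which the $(+1)$-connection is defined in \cite{RFS}.

\section{Extent of the Manifold}

It remains to compare $\G$ with the set of states constructed in
\cite[\S5]{RFS}.

\begin{definition}
Let $q$ be coercive, with $Z(q)<\infty$. If $\beta_q<1$, a {\em step} leads
from $q$ to any element of $N(q)$. A {\em long step} leads from $q$ to $q+Y$,
where $Y$ is any $q$-small form with $Z(q+Y)<\infty$. The {\em information
manifold} $\M$ is the set of Gibbs states of forms reached from $q_0$ by
finitely many steps. The set $\M^+$ is defined in the same way with long
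steps.
\end{definition}
By Lemma~\ref{interior}, every step is a long step. Long steps are the widest
enlargement of a patch allowed in \cite{RFS}. At one point that paper also asks
that $Z(q-Y)$ be finite; we shall see that this makes no difference.

\begin{theorem}
We have
\[
\M=\{\rho_q:q\in\Omega\},\qquad
\M^+=\{\rho_q:q\in D,\ q\mbox{ coercive}\},
\]
and both sets are $(+1)$-convex. The patches, with their centred coordinates,
make $\M$ a Banach manifold with affine transition maps. At every point the
relatively bounded forms are the elements of $\T$, and the norms
$\|\cdot\|_q$ are all equivalent. The transport (\ref{transport}) defines a
flat, torsion-free connection on the whole of $\M$.
\label{main}
\end{theorem}
\pf
By Lemma~\ref{interior}, $q_0$ lies in $\Omega$ and no step leaves $\Omega$.
Conversely, let $q\in\Omega$. We may take $q\geq1$ without changing $\rho_q$.
Choose $m$ as in (\ref{compare}), and $\beta<1$ larger than both $\beta_0$ and
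$\beta_q$. For $0\leq t\leq1$ the form $q_t=(1-t)q_0+tq$ obeys
\[
q_t\geq1,\qquad q_t\geq mq_0,\qquad\beta q_t\in D,
\]
the last because $D$ is convex. Put $Y=(q-q_0)/n$. For $n$ large enough,
\[
\|Y\|_{q_t}\leq\frac{\|q-q_0\|_0}{mn}<1-\beta\leq1-\beta_{q_t}
\qquad\mbox{for all }t\in[0,1].
\]
So $q_0,q_{1/n},q_{2/n},\ldots,q_1=q$ is a chain of steps. Hence $\M=\G$.

A long step preserves coercivity, since $q+Y\geq(1-a)q-b$ with $a<1$, and it
ends in $D$ by definition. Conversely, let $q\in D$ be coercive, again with
$q\geq1$. Then $\beta_{2q}\leq1/2$, so $2q\in\Omega$, and $2q$ is reached by a
chain as above. One long step, with $Y=-q$, leads from $2q$ to $q$. This gives
the formula for $\M^+$. Each step used here also ends in $D$ when $Y$ is
replaced by $-Y$, so the two-sided condition gives the same set.

The sets $\Omega$ and $D$ are convex, and so is the set of coercive forms.
Therefore $\M$ and $\M^+$ are $(+1)$-convex. The patches cover $\M=\G$. They
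are open by Lemmas~\ref{interior} and~\ref{chart}, as are the smaller patches
given by open balls, and their charts are restrictions of the $\chi_p$. The
statements about bounded forms and norms follow from (\ref{compare}), and the
connection is that of \S(4).\done

If $\beta_0=0$, then (\ref{coercive}) and (\ref{mono}) give $\beta_q=0$ for
every coercive $q$, so $\M^+=\M$. If $\beta_0>0$ the two sets can differ. For
example, let $H_0$ have the eigenvalues $2\log(n\log^2n)$, $n\geq3$. Then
$q=q_0/2$ lies in $D$, but $(1-\varepsilon)q$ does not, for any
$\varepsilon>0$. So $\rho_q$ belongs to $\M^+$ and is a boundary point in the
canonical coordinates; a patch there would have radius $1-\beta_q=0$. This is
why the assertion about charts has to be made for $\M$. The later papers
\cite{GS,Grasselli,Orlicz} exclude such points by requiring
$\Tr\rho^\beta<\infty$ for some $\beta<1$.

\section{Outlook}

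Theorem~\ref{main} lets us test whether a state lies in the manifold without
looking for a chain of steps. As an illustration, take the question left open
in \cite{RFS,Grasselli} of whether ordinary, or $(-1)$, mixtures stay in the
manifold. When $\dim\mathcal H=\infty$ they need not.

From an orthonormal eigenbasis of $H_0$, choose disjoint pairs $u_k,v_k$ with
eigenvalues $E_k\leq L_k$ such that $L_k/E_k\to\infty$. Fix
$0<\delta<1-\beta_0$. Let the unitary $U$ rotate the plane of $u_k,v_k$
through the acute angle $\theta_k$ with $\sin\theta_k=\delta/L_k$, and fix the
other basis vectors. On the $k$th plane $UH_0U^*-H_0$ has norm
$(L_k-E_k)\sin\theta_k\leq\delta$, so $U\rho_0U^*$ lies in the first patch.
The mixture $\tau=(\rho_0+U\rho_0U^*)/2$ leaves each plane invariant. On the
$k$th plane the sum of the projections onto $u_k$ and $Uu_k$ has eigenvalues
$1\pm\cos\theta_k$, so there
\[
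\tau\geq\frac{e^{-E_k}}{2Z(q_0)}(1-\cos\theta_k)
\geq\frac{e^{-E_k}\delta^2}{4Z(q_0)L_k^2}.
\]
Hence $\langle v_k,-(\log\tau)v_k\rangle\leq E_k+2\log L_k+\mbox{const}
=o(L_k)$, whereas $q_0(v_k)=L_k$. Thus $\tau$ is not the Gibbs state of a
coercive form, and lies outside even $\M^+$.

Our proof depends on the fact that the unit ball of $\T$ is the order interval
$-q_0\leq X\leq q_0$. This is not so for the stronger norms of \cite{GS}, and
we make no claim about the convexity of the manifolds defined by them.

\begin{thebibliography}{99}
\bibitem{Amari} S.-I. Amari, {\bf Differential-Geometrical Methods in
Statistics}, Lecture Notes in Statistics {\bf 28}, Springer, 1985.

\bibitem{Cena} A. Cena and G. Pistone, {\em Exponential statistical manifold},
Ann. Inst. Statist. Math. {\bf 59}, 27--56, 2007.

\bibitem{Grasselli} M. R. Grasselli, {\em Infinite dimensional quantum
information geometry}, arXiv:math-ph/0007039, 2000.

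\bibitem{GS} M. R. Grasselli and R. F. Streater, {\em The quantum information
manifold for $\varepsilon$-bounded forms}, Rep. Math. Phys. {\bf 46},
325--335, 2000; arXiv:math-ph/9910031.

\bibitem{Jencova} A. Jen\v{c}ov\'a, {\em A construction of a nonparametric
quantum information manifold}, arXiv:math-ph/0511065, 2005; {\em The
exponential Orlicz space in quantum information geometry}, arXiv:2301.06906,
2023.

\bibitem{Lammert} P. E. Lammert, {\em Infinite-dimensional analyticity in
quantum physics}, arXiv:2108.10094, 2021.

\bibitem{Peierls} R. Peierls, {\em On a minimum property of the free energy},
Phys. Rev. {\bf 54}, 918--919, 1938.

\bibitem{Pistone} G. Pistone and C. Sempi, {\em An infinite-dimensional
geometric structure on the space of all the probability measures equivalent to
a given one}, Ann. Statist. {\bf 23}, 1543--1561, 1995.

\bibitem{Reed} M. Reed and B. Simon, {\bf Methods of Modern Mathematical
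Physics}, Vol.~1, Academic Press, 1972.

\bibitem{Ruelle} D. Ruelle, {\bf Statistical Mechanics: Rigorous Results},
Benjamin, 1969.

\bibitem{Simon} B. Simon, {\bf Trace Ideals and Their Applications}, 2nd ed.,
Amer. Math. Soc., 2005.

\bibitem{RFS} R. F. Streater, {\em The information manifold for relatively
bounded potentials}, arXiv:math-ph/9910035, 1999.

\bibitem{Orlicz} R. F. Streater, {\em Quantum Orlicz spaces in information
geometry}, arXiv:math-ph/0407046, 2004.
\end{thebibliography}
\end{document}
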